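# Minimum-area homotopies in subcubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasy, Karakoç and Wenk proved that a normal plane curve has a minimum-area null-homotopy that contracts self-overlapping subcurves. We strengthen their theorem to a normal form in which almost all of these subcurves are simple lenses. The normal form lowers the time needed to find an optimal decomposition from $O(n^6)$ to that of a min-plus matrix product, $O(n^{2.993})$, for curves with $n$ crossings. For polygons with $N$ vertices it gives time $O(N^3)$, which is conditionally optimal among combinatorial algorithms. It also lets us recognize self-overlapping polygons in time $O(N^{2.372})$, improving the cubic bound of Shor and Van Wyk.

## 1. Introduction

A closed plane curve $C$ is *normal* if it is piecewise regular, has no cusps, and has finitely many multiple points, each a transverse double point away from the corners.

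A *filling* of $C$ is a Lipschitz map $u$ from a disc to $\mathbb R^2$ whose boundary traces $C$. Fillings are equivalent to Lipschitz null-homotopies. Put
$$E_u(q)=\#u^{-1}(q),\qquad \sigma(C)=\inf_u\int_{\mathbb R^2}E_u .$$

A closed curve $\gamma$ is *self-overlapping* if it extends to a continuous, locally injective map of the closed disc. Such a map covers each point $q\notin\gamma$ exactly $|\mathrm{wn}(q,\gamma)|$ times, where wn is the winding number.

Two crossings are *unlinked* if their visits do not alternate along $C$. Smoothing pairwise unlinked crossings, consistently with the orientation, splits $C$ into closed *pieces*. If all pieces are self-overlapping, they form a *decomposition* $\Gamma$. Contracting them in turn gives a filling whose multiplicity is almost everywhere
$$\mu_\Gamma=\sum_{\gamma\in\Gamma}|\mathrm{wn}(\cdot,\gamma)|.$$
We call $\Gamma$ *optimal* if $\int\mu_\Gamma=\sigma(C)$.

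Throughout, $n$ is the number of crossings and $N$ is the number of vertices of a polygon. The *depth* $d$ is the largest distance in the dual graph from a face to the outer face.

### Previous results

The main theorem of Fasy, Karakoç and Wenk [10] says that an optimal decomposition exists. It gives an exponential-time algorithm. Chambers and Wang [6] had earlier given a polynomial-time algorithm for the special case of two simple arcs.

Nie [11] computed $\sigma(C)$ in polynomial time. Chang, Fasy, McCoy, Millman and Wenk [7] related his algorithm to Blank's words [4] and, using [10], found an optimal decomposition in polynomial time. Both algorithms run a cubic dynamic program on a word of length $O(nd)$, which can be $\Theta(n^2)$. The resulting bound is $O(n^3d^3)$. This is $O(n^6)$ in general (see also [9]), and $O(N^9)$ for a polygon, where $n=O(N^2)$ and $d=O(N)$. I know of no faster published algorithm for general curves. The recent paper [5] concerns existence of minimizers for curves that need not be normal.

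Shor and Van Wyk [13] recognize self-overlapping polygons in time $O(N^3)$. Evans and Wenk [9] record as open whether this can be improved.

### New results

Choose coordinates so that the vertices and crossings of a polygon have distinct $x$-coordinates. A *turn* is a local extremum of $x$ along it. A *lens* is a simple closed curve formed by two $x$-monotone arcs of the polygon.

**Theorem 1.** For every filling $u$ of a normal curve there is a decomposition $\Gamma$ with $\mu_\Gamma\le E_u$ almost everywhere. For a polygon with $m$ turns, $\Gamma$ can be chosen so that all but at most $2m-2$ pieces are lenses, however many crossings there are.

Integrating gives the decomposition theorem of [10], which our proof does not use. It also shows that *every* minimum filling has the multiplicity function of a decomposition. The main new ingredient is the normal form in Lemma 6.

**Theorem 2.** Suppose min-plus products of real $k\times k$ matrices can be computed in time $O(k^\kappa)$, where $\kappa>2$. On a real RAM:

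- **(a)** Given the plane map and face areas of a normal curve, $\sigma(C)$ and an optimal decomposition can be computed in time $O(n^\kappa)$.
- **(b)** From the same input, $\sigma(C)$ can be computed in time $O(nd^2\log^2 n)$, and an optimal decomposition in $O(n^2)$ additional time.
- **(c)** For a normal $N$-gon, both can be computed in time $O(N^3)$.

The naive product gives $O(n^3)$ in (a). Following the breakthrough of Alman and Vassilevska Williams [2], the preprint [3, Theorem 1.1] computes exact min-plus products of real matrices deterministically in time $O(k^{2.9929729})$. Thus (a) gives $O(n^{2.993})$. Nothing else here depends on [2, 3].

**Theorem 3.** Whether a normal $N$-gon is self-overlapping can be decided in time $O(N^{\omega+\epsilon})$ for every $\epsilon>0$, where $\omega<2.372$ is the matrix multiplication exponent.

**Theorem 4.** If $\sigma$ can be computed for normal $N$-gons in time $O(N^c)$, with $c\ge1$, then for each fixed $k$, $3k$-clique on $V$ vertices can be solved in time $\tilde O(V^{c(k+1)})$.

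The reduction is combinatorial. So the exponent in Theorem 2(c) is optimal for combinatorial algorithms under the combinatorial clique hypothesis [1]. I do not claim that the exponent in 2(a) is optimal.

## 2. A normal form

A bi-Lipschitz homeomorphism of the plane carries any normal curve to a normal polygon, and it preserves the first assertion of Theorem 1. So let $C$ be a polygon with $m$ turns and $n$ crossings.

The turns and crossings are the *events*. Draw a vertical line between each two consecutive events. These lines cut the plane into *strips*, each containing one event. Let $w\le m$ be the largest number of points of $C$ on one line.

The points where $C$ meets the lines are *marks*. Each mark has a *direction*, rightward or leftward. The marks divide $C$ into *arcs*. An arc containing a turn is a *turning arc* and has both ends on one line. All other arcs cross their strip and are *through arcs*.

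A *gap* is the segment between two vertically consecutive marks on a line. Its *cell* is the area between the same two strands of $C$, extending horizontally to the neighbouring events. Up to a null set, the cells cover all bounded faces.

Place the marks on the parameter circle of $C$. A *matching* $M$ pairs all marks by non-crossing straight chords, so that paired marks lie on the same line and have opposite directions. Let $\mu_M(g)$ count the chords whose marks lie on the line of the gap $g$, on opposite sides of $g$. Matchings are a variant of the word foldings of [4, 7, 11].

**Lemma 5.** For every filling $u$ there is a matching $M$ such that, for every gap $g$, we have $\mu_M(g)\le E_u$ almost everywhere on the cell of $g$.

*Proof.* By Rademacher's theorem and the area formula, almost every point has finitely many preimages, at each of which $u$ has an invertible derivative. Let $\nu(g)$ be the essential infimum of $E_u$ on the cell of $g$. Choose such a point $q_g$ in that cell with $E_u(q_g)=\nu(g)$. Bend the lines inside the cells so that they pass through these points.

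The set $Q=\{q_g\}$ cuts the lines into intervals, one per mark. The space $\mathbb R^2\setminus Q$ is homotopy equivalent to the graph with one vertex per strip and one edge per interval, and $C$ is a closed walk in this graph. Matchings and their multiplicities make sense for every closed walk.

Having a matching with $\mu\le\nu$ is invariant under free homotopy of walks. When a backtrack is inserted, pair its two steps. When a backtrack is deleted and its steps were not paired together, pair their partners. The new chord crosses no other chord, and every gap it spans was spanned by one of the two old chords.

Remove small discs around the points of $u^{-1}(Q)$. Each has local degree $\pm1$. Hence $C$ is freely homotopic to a product of lassos, $\nu(g)$ of them around $q_g$. Such a lasso is a walk $p\,\alpha\beta^{-1}p^{-1}$, where $\alpha,\beta$ cross the two intervals adjacent to $q_g$. Pair $p$ with $p^{-1}$ step by step, and pair $\alpha$ with $\beta^{-1}$. This contributes $1$ at $g$ and $0$ at every other gap. ∎

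The chords cut the parameter disc into convex *regions*, each bounded alternately by arcs and chords. Consecutive arcs of a region lie in the same strip, because the chord between them joins marks of opposite directions on one line. So all arcs of a region lie in one strip, and consecutive through arcs have opposite directions.

Call a matching *tame* if each region has one of the following types.

- A **band** has exactly two arcs, both through arcs.
- A **switch** has exactly four arcs, all through arcs, and two of them have the same direction and cross each other.
- A **fan of order $r\ge0$** has a turning arc $\tau$, followed cyclically by $2r$ through arcs that lie alternately above and below $\tau$, starting on either side.

**Lemma 6.** For every matching $M$ there is a tame matching $M'$ with $\mu_{M'}\le\mu_M$.

*Proof.* **Sorting.** Suppose a region has two chords $ab$ and $a'b'$ on the same line, where $a,a'$ are rightward, $a$ is below $a'$, and $b$ is above $b'$. Replace them by $ab'$ and $a'b$.

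Around the region, each chord runs from a mark where $C$ leaves the strip to a mark where $C$ enters it. So the directions of the four marks alternate on the circle. The new chords are therefore the other two sides of a quadrilateral inside the region, and the result is a matching.

If a gap separates $a$ from $a'$ and also $b$ from $b'$, its multiplicity drops by two. All other multiplicities are unchanged.

Rank the marks on each line by height. The sum over chords of the product of the two ranks strictly increases, so the process stops. At that point, in every region and on each line, the $k$th lowest rightward mark of the region is paired with its $k$th lowest leftward mark.

**Regions without a turning arc.** Number the rightward arcs $a_1,a_2,\dots$ and the leftward arcs $b_1,b_2,\dots$ from the bottom of the left line. If both orders are the same on the right line, then $a_1$ and $b_1$ are paired on both lines. They close up the boundary of the region, which is therefore a band.

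Otherwise the event is a crossing of two arcs of equal direction, say $a_k$ and $a_{k+1}$. Then $a_k,a_{k+1},b_k,b_{k+1}$ close up the boundary, and the region is a switch.

**Regions with a turning arc $\tau$.** By symmetry, suppose $\tau$ ends on the right line. The left line pairs the through arcs as $a_kb_k$ for $1\le k\le r$. Suppose $i$ of the $a$'s and $j$ of the $b$'s lie below $\tau$.

On the right line, $\tau$ adds one mark of each direction. If $k\le\min(i,j)$ or $k>\max(i,j)$, that line also pairs $a_k$ with $b_k$. This would close up the boundary without $\tau$, which is impossible. Hence $\min(i,j)=0$ and $\max(i,j)=r$. All rightward through arcs thus lie on one side of $\tau$, and all leftward ones on the other. The region is a fan. ∎

Regions and chords form a tree, so the sum of $\deg-2$ over all regions is $-2$. A tame matching has exactly $m$ fans. If it has $S$ switches, then
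$$S+\sum_{\text{fans}}r=\frac m2-1. \tag{1}$$

## 3. From tame matchings to decompositions

**Lemma 7.** From a tame matching $M$ one can construct, in time $O(m(n+m))$, a decomposition $\Gamma$ with $\mu_\Gamma=\mu_M(g)$ on the cell of each gap $g$. All but at most $2m-2$ of its pieces are lenses.

*Proof.* **Step 1: gluing.** Represent each chord by the vertical segment between its marks. To each region assign one or two discs, called *tiles*, mapped to the plane.

- For a band, take the area between its arcs. If the arcs cross, smooth the crossing and take the two resulting triangles separately.
- For a switch, write its arcs cyclically as $a,b,a',b'$, where $a$ crosses $a'$. Smooth this crossing. Both chords at $b$ now end on one of the two new arcs, and both chords at $b'$ end on the other. Take the two areas so bounded.
- For a fan of order $0$, take the area enclosed by the arc and the chord.
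- For a fan $\tau,j_1,\dots,j_{2r}$ with $r\ge1$, halve the strip along the vertical line through the turn $e$. Each chord and its two adjacent half-arcs bound an area in one half-strip. Here the half-arcs of $\tau$ are its two branches. For each $i$, glue the two areas adjacent to $j_i$ along the vertical segment from $e$ to $j_i$.

In the last case, consecutive areas lie in opposite half-strips. Since the $j_i$ alternate above and below $e$, all sides on the middle line are completely glued. The result is a disc mapped locally injectively, except possibly at the boundary point $e$, where its angle is less than $(2r+1)\pi$.

Now glue the tiles along the chords. Their adjacency graph comes from the tree of regions by splitting vertices, so it is a forest. Each component is therefore a disc. The two tiles at a chord lie on opposite sides of it, so the resulting map $\varphi$ is locally injective except possibly at turns. It covers the cell of $g$ exactly $\mu_M(g)$ times.

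Each smoothed crossing has both visits on one region, and different crossings use different regions. The smoothed crossings are therefore unlinked, and the boundaries of the discs are the resulting pieces.

A component made only of band tiles is bounded by a lens. There are at most $m+2S$ other components.

**Step 2: removing angles above $2\pi$.** We use an edge-by-edge version of Titus's cuts [14]. Let $\mathcal G$ be the plane graph of $C$ whose vertices are the events. Its $2n+m$ edges are $x$-monotone. In each disc, $\varphi^{-1}(\mathcal G)$ is a graph whose edges map homeomorphically onto edges of $\mathcal G$.

The *excess* of a boundary vertex with angle $\theta$ is $\lfloor\theta/2\pi\rfloor$. The angle is never a multiple of $2\pi$, since the two boundary edges have different images. So $\varphi$ is locally injective at the vertex exactly when the excess is zero. The initial total excess is at most $\sum r$.

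Let $v$ have positive excess, and let $\varepsilon$ be its outgoing boundary edge, ending at $v'$. At angle $2\pi$ from $\varepsilon$ there is an interior edge $\varepsilon'$ at $v$ with the same image. Let it end at $v''$.

We have $v''\ne v'$. Otherwise $\varepsilon\cup\varepsilon'$ would bound a subdisc. Since $\varphi$ is open on the interior, the image of this subdisc would be a compact set with interior points whose frontier lies in the simple arc $\varphi(\varepsilon)$. But an arc does not separate the plane.

Cut along $\varepsilon'$. Glue $\varepsilon$ to the bank of the cut that bounds the same $2\pi$ sector. The other bank replaces $\varepsilon$ in the boundary. The glued sides map to opposite sides of $\varphi(\varepsilon)$, so the new map is locally injective along the open seam and at the centre of the sector. Multiplicities off $C$ are unchanged, and $v$ loses one unit of excess. There are two cases.

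*Case 1: $v''$ is interior.* We obtain one disc with the same boundary curve. The angle at $v'$ grows by $2\pi$, so the unit of excess has moved forward by one edge.

*Case 2: $v''$ is on the boundary.* The two corners of a smoothed crossing lie on different pieces. So $v'$ and $v''$ are the two visits of an unsmoothed crossing. As they lie on one piece, this crossing is unlinked with all smoothed ones. We obtain two discs, bounded by the two pieces that result from smoothing it.

The old angles at $v'$ and $v''$ had the form $\pi+2\pi k'$ and $\pi+2\pi k''$. The two new angles have the same sum and are not multiples of $2\pi$, so their excesses add up to $k'+k''$. The total excess thus drops by one.

Follow one unit of excess forward. It cannot reach the leftmost vertex of its piece: by openness, the image of the disc lies to the right of that vertex, so the angle there is at most $\pi$. Case 2 therefore occurs within $2n+m$ steps.

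Repeating removes all excess and gives a decomposition. Lenses are never touched. By (1), the number of other pieces is at most $m+2S+\sum r\le 2m-2$.

**Running time.** Store $\varphi^{-1}(\mathcal G)$ with the order of edges around each vertex. Build it from left to right. For each current chord, keep an array of the lifted edges it meets, indexed by the $m$ maximal monotone arcs of $C$. A band, or a tile of a switch, passes its array on with $O(1)$ changes at the event. A fan of order $r$ takes time $O((r+1)m)$. By (1), the total is $O((n+m)w+m^2)$.

In Step 2, a vertex has positive excess exactly when its degree exceeds that of its image, and $\varepsilon'$ is the second or fourth edge after $\varepsilon$. Case 1 takes constant time and occurs $O(m(n+m))$ times. Case 2 takes time $O(m)$, since degrees are $O(m)$, and occurs fewer than $m$ times. ∎

Lemmas 5–7 prove **Theorem 1**.

They also show that, for any nonnegative weights on the bounded faces, minimizing weighted multiplicity over decompositions is equivalent to minimizing it over tame matchings. Decompositions and their multiplicities depend only on the plane map. We may therefore redraw $C$ and keep the original face areas as weights.

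## 4. The dynamic program

Assign the weight of each bounded face to one of its gaps, and give all other gaps weight zero. Let $h(s)$ be the total weight of the gaps below the mark $s$ on its line. Then
$$\sigma(C)=\min_{M\text{ tame}}\ \sum_{st\in M}|h(s)-h(t)|.$$

Number the marks $1,\dots,L$ along $C$, starting just after the leftmost turn. Here $L\le(n+m)w$. Arc $j$ joins marks $j$ and $j+1$. A pair $s<t$ is *admissible* if its marks lie on one line and have opposite directions.

Let $F(s,t)$ be the least cost of a matching of $s,\dots,t$ that contains the chord $st$ and whose regions inside this chord are bands, switches or fans. Put $F=\infty$ on inadmissible pairs. The first line carries only the marks $1$ and $L$, so $\sigma(C)=F(1,L)$.

The region just inside an admissible chord $st$ contains arcs $s$ and $t-1$. Distinguishing its type shows that $F(s,t)-|h(s)-h(t)|$ is the minimum of the applicable terms below.

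**(B)** $F(s+1,t-1)$.

**(S)** Suppose the event of the strip is a crossing $p$ of arcs $\alpha<\beta$ of equal direction. The terms are $J(p)+F(\beta+1,t-1)$ if $s=\alpha$, and $F(s+1,\alpha)+J(p)$ if $t-1=\beta$, where
$$J(p)=\min_j\,[F(\alpha+1,j)+F(j+1,\beta)].$$

**(F)** Suppose the strip has a turning arc $\tau$. Write $j\sim j'$ if one of these arcs is $\tau$ or they lie on opposite sides of $\tau$. If $s\le\tau\le t-1$ and $s\sim t-1$, the term is $A(s)+B(t-1)$, where $A(\tau)=B(\tau)=0$ and
$$A(j)=\min_{j<j'\le\tau,\ j\sim j'}[F(j+1,j')+A(j')],$$
$$B(j)=\min_{\tau\le j'<j,\ j\sim j'}[B(j')+F(j'+1,j)].$$

In these formulas $j,j'$ range over the arcs of the strip. Each value of $F$ depends only on values for shorter intervals.

**Lemma 8.** An optimal tame matching can be found in time $O(mw^2+nw)$.

*Proof.* Call an arc *special* if it contains a crossing or lies in the strip of a turn. Call an admissible pair $(s,t)$ *active* if arc $s$ or arc $t-1$ is special. There are $O(w^2)$ active pairs per turn and $O(w)$ per crossing.

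For an inactive pair only (B) applies, and its two strands keep their vertical order. If $(s+r,t-r)$ is the first active pair inside it, then
$$F(s,t)=\Big|\sum_{i=0}^{r-1}\big(h(t-i)-h(s+i)\big)\Big|+F(s+r,t-r).$$
Prefix sums, together with pointers to the next and previous special arc, evaluate this in constant time after $O(L)$ preprocessing.

Use memoized recursion, storing $F$ only at active pairs. Each such value takes constant time. The $O(n)$ values of $J$ and the $O(mw)$ values of $A$ and $B$ take time $O(w)$ each. Tracing back gives the matching. ∎

For an $N$-gon we have $w\le m\le N$ and $n\le N^2$. Its arrangement, face areas and marks can be computed in time $O(N^3)$. Lemmas 7 and 8 prove **Theorem 2(c)**.

**Lemma 9.** A normal curve with $n\ge2$ can be redrawn as a polygon with the same plane map, $m=2n+2$ and $w=O(\min(n,d\log n))$. Its events and marks can be listed in time $O(nw)$.

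*Proof.* Subdivide an edge of the outer face by a root vertex. Take a breadth-first tree of the dual graph rooted at the outer face, and let $T$ be the complementary primal spanning tree. Planar duality gives two facts:

1. At most $2d+1$ edges leave any rooted subtree of $T$.
2. Each face is enclosed by the fundamental cycles of at most $d$ non-tree edges.

We sweep by growing a topological half-plane $U$, whose boundary is the *front*. Initially $U$ is a neighbourhood of a path from the root to infinity in the outer face. This accounts for one turn.

Visit the vertices in depth-first order in $T$, taking the largest child subtree last. Absorb each vertex by pushing the front along its tree edge. This replaces one point on the front by three, and is realized by one turn and one crossing. Whenever two consecutive points on the front are joined by the remaining part of an edge, absorb that part using one turn. It encloses nothing, since the graph is connected.

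This absorbs the whole graph. There are $n+1$ non-tree edges, so $m=2n+2$. Drawing the successive fronts as vertical lines gives the polygon.

At any time, the unvisited vertices form $O(\log n)$ rooted subtrees, because descending to a child other than the last at least halves the subtree size. By fact 1, only $O(d\log n)$ edges lead from the front to unvisited vertices.

When no further edge can be absorbed, every other edge meeting the front encloses, together with the front, an unvisited subtree. The rest of its fundamental cycle lies in $U$, so that cycle also encloses the subtree. By fact 2 there are $O(d\log n)$ such edges. Finally, $w\le m$, and each step takes time $O(w)$. ∎

Lemmas 7–9 prove **Theorem 2(b)**.

## 5. Reduction to min-plus products

For tables indexed by pairs $i<j$ in $\{1,\dots,k\}$, write
$$(X\star Y)(i,j)=\min_{i<l<j}[X(i,l)+Y(l,j)].$$
The next lemma is Valiant's parsing method [15], in the form given by Okhotin [12].

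**Lemma 10.** Consider a constant number of tables. Suppose their entries at $(i,j)$ can be computed from their pairwise products at $(i,j)$ and from entries at proper subintervals of $[i,j]$, with total time $O(k^2)$ over all pairs. Then all tables can be computed in time $O(k^\kappa)$.

*Proof.* Pad $k$ to a power of two. Solve both halves recursively, and then fill the block between them as follows.

To fill a square block $I\times I'$, assume that all other entries in the interval spanned by $I\cup I'$ are known. Assume also that the products on the block have been accumulated over the indices strictly between $I$ and $I'$. A single entry can then be computed directly.

For a larger block, halve both intervals and fill
$$I_2\times I'_1,\quad I_1\times I'_1,\quad I_2\times I'_2,\quad I_1\times I'_2$$
in this order. Before each call, accumulate the contributions of whichever of $I_2$ and $I'_1$ lie between its two intervals. This takes $O(1)$ products of known blocks and restores the assumption. Infinite entries are simulated by sufficiently large numbers.

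The cost of the products satisfies $T(r)=4T(r/2)+O(r^\kappa)$, so it is $O(r^\kappa)$. The outer recursion preserves this bound. ∎

We cannot use marks as indices, since there may be $\Theta(n^2)$ of them. We instead rewrite the recurrences on $O(n)$ indices.

**Indices.** Apply Lemma 9. The *nodes* are the turns and the visits to crossings. They divide $C$ into *links*, which are the edges of $\mathcal G$. List all nodes and links in order along $C$, starting just after the leftmost turn and omitting that turn. This list has length $k=O(n)$.

A link $a$ *passes* a turn $e$ if it contains a through arc of the strip of $e$. Denote that arc by $a_e$. The link passes on *side* $+1$ if it is above $e$, and on side $-1$ otherwise. Directions are $+1$ for rightward and $-1$ for leftward.

Put $H(s)=h(1)+\dots+h(s)$. For $\eta=\pm1$ define
$$A^\eta(a,e)=A(a_e)-\eta H(a_e)\quad\text{if $a<e$ and $a$ passes $e$ on side $-\eta$},$$
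$$B^\eta(e,b)=B(b_e)-\eta H(b_e)\quad\text{if $e<b$ and $b$ passes $e$ on side $\eta$}.$$
Here and below, unspecified table entries are $\infty$.

**Runs.** The admissible pairs with marks on given links $a<b$ form a run $(s,t),(s+1,t-1),\dots$, from an *outermost* pair to an *innermost* one. Links do not cross. So along the run $|h(s)-h(t)|=\eta(h(t)-h(s))$, where $\eta=+1$ if $b$ is above $a$ and $\eta=-1$ otherwise. Set
$$\tilde F(s,t)=F(s,t)-\eta\big(H(s-1)+H(t)\big).$$
Let $\mathrm{In}(a,b)$ and $\mathrm{Out}(a,b)$ be the values of $\tilde F$ at the innermost and outermost pairs.

If $(s,t)$ is not innermost, arcs $s$ and $t-1$ contain no node, so (S) does not apply. After this normalization, (B) contributes $\tilde F(s+1,t-1)$, and (F) at a turn $e$ contributes $A^\eta(a,e)+B^\eta(e,b)$. Therefore
$$\tilde F(s,t)=\min\Big\{\mathrm{In}(a,b),\ \min_{e:\ a_e\ge s}\big[A^\eta(a,e)+B^\eta(e,b)\big]\Big\}. \tag{2}$$
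For the outermost pair, $a_e\ge s$ holds for every turn passed by both links. Hence
$$\mathrm{Out}(a,b)=\min\{\mathrm{In}(a,b),\ (A^\eta\star B^\eta)(a,b)\}. \tag{3}$$

**Innermost pairs.** At an innermost pair, arc $s$ or arc $t-1$ contains a node. Each value of $F$ appearing in (B), (S) or $J(p)$ then begins at the first mark of a link or ends at the last mark of a link. It is thus given by an entry of Out. In (F), either $s=\tau$ or $t-1=\tau$, so at most one nontrivial value of $A$ or $B$ is needed.

Store $J(p)$ at the pair of visits to $p$, and compute it there in time $O(k)$. Then $\mathrm{In}(a,b)$ follows in constant time from entries at proper subintervals.

**Fans.** For $\delta,\eta=\pm1$, put
$$W^{\delta\eta}(b,e)=A(b_e)+\eta H(b_e)$$
if $b<e$ has direction $-\delta$ and passes $e$ on side $\eta$. For turns $e'<e$ with $\delta(x(e')-x(e))>0$, put
$$Z^{\delta\eta}(e',e)=(B^\eta\star W^{\delta\eta})(e',e).$$

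Let $a<e$ have direction $\delta$ and pass $e$ on side $-\eta$. Let $\tau$ be the turning arc at $e$. In the recurrence for $A(a_e)$, substitute (2) for each $F(a_e+1,b_e)$. The condition $a_{e'}\ge a_e+1$ is exactly $\delta(x(e')-x(e))>0$. Exchanging the minimizations over $b$ and $e'$ gives
$$A(a_e)=\min\Big\{F(a_e+1,\tau),\ \ \eta H(a_e)+\min\big\{(\mathrm{In}\star W^{\delta\eta})(a,e),\,(A^\eta\star Z^{\delta\eta})(a,e)\big\}\Big\}. \tag{4}$$

Symmetrically, put $\bar W^{\delta\eta}(e,a)=B(a_e)+\eta H(a_e)$ if $a>e$ has direction $\delta$ and passes $e$ on side $-\eta$. For turns $e<e'$ with $\delta(x(e')-x(e))>0$, put $\bar Z^{\delta\eta}(e,e')=(\bar W^{\delta\eta}\star A^\eta)(e,e')$. If $b>e$ has direction $-\delta$ and passes $e$ on side $\eta$, then
$$B(b_e)=\min\Big\{F(\tau+1,b_e),\ \ \eta H(b_e)+\min\big\{(\bar W^{\delta\eta}\star\mathrm{In})(e,b),\,(\bar Z^{\delta\eta}\star B^\eta)(e,b)\big\}\Big\}. \tag{5}$$
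The values of $F$ in (4) and (5) are again given by Out on proper subintervals.

**Proof of Theorem 2(a).** The marks, the sums $H$ and the indices $a_e$ can be computed in time $O(n^2)$. The tables above satisfy the hypothesis of Lemma 10. So we obtain them in time $O(n^\kappa)$, and with them the outermost value $F(1,L)=\sigma(C)$.

To recover a matching, trace back through the equations, finding each minimizer by a scan in time $O(n)$. Each visited entry can be charged to a chord that bounds a region containing a node, with $O(1)$ charges per chord. By (1) there are $O(n)$ such chords. Tracing back, listing all chords and applying Lemma 7 therefore take time $O(n^2)$. ∎

## 6. Recognizing self-overlapping polygons

By also testing the reversed curve, it suffices to look for an immersed disc lying to the left of $C$. Call a chord *positive* if its rightward mark is the lower one.

**Lemma 11.** Such a disc exists if and only if $C$ has rotation number $1$ and has a tame matching with only positive chords and no switches.

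*Proof.* Take a tame matching with only positive chords and $S$ switches. The two arcs of a band cannot cross, so Step 1 of Lemma 7 produces $S+1$ discs, each to the left of its boundary. By the Gauss–Bonnet formula, each boundary has rotation number one plus its total excess. Smoothing preserves the total rotation number, so
$$\operatorname{rot}(C)=1+S+\text{total excess}.$$
If $\operatorname{rot}(C)=1$, there are no switches and no excess, and we have a single immersed disc.

Conversely, suppose the disc exists. Then $\operatorname{rot}(C)=1$, and Lemmas 5 and 6 give a tame matching with $\mu_M(g)\le\mathrm{wn}(g,C)$ for every gap. The winding number at a gap is the number of positive chords spanning it minus the number of other chords spanning it. So every chord is positive, and the displayed formula gives $S=0$. ∎

**Proof of Theorem 3.** Compute the rotation number directly. To test for the matching, set $h=0$, omit (S), and put $F(s,t)=\infty$ unless $st$ is positive.

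Declare every polygon vertex an event. Strips whose event is neither a turn nor a crossing contain only bands, so Lemma 11 is unaffected. In Section 5, now take the vertices as nodes and the edges as links. This gives $k=O(N)$.

Links may now cross, but they are straight. So consecutive pairs in a run are all positive exactly when the first and last are. Consequently (2) holds for every positive pair $(s,t)$, with $\eta$ equal to the direction of $a$. Indeed, positivity of the last pair is enforced either by $\mathrm{In}(a,b)$ or by the side conditions in $A^\eta$ and $B^\eta$.

Thus (3) holds when the outermost pair is positive, and Out is $\infty$ otherwise. Equations (4) and (5) hold with their product terms kept only for $\eta=\delta$, which is the condition that the chord $(a_e+1,b_e)$ be positive.

The marks need not be listed. Each local test compares vertex abscissae, or the vertical order of two edges just beside a vertex, and takes constant time. All entries lie in $\{0,\infty\}$, so the products are Boolean. Lemma 10 applies with $\kappa=\omega+\epsilon$. ∎

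## 7. The lower bound

For a word $z$ of length $\ell$ over $a,a^{-1},b,b^{-1}$, let $R(z)$ be the largest number of disjoint, non-crossing pairs of mutually inverse letters. Computing $R(z)$ is RNA folding on four symbols. Y.-J. Chang [8, Theorem 2], building on [1], proved that an algorithm with running time $T(\ell)$ for this problem solves $3k$-clique in time $T(O(V^{k+1}\log V))$.

**Proof of Theorem 4.** Interpret $a$ and $b$ as loops from the origin around the squares $[0,1]^2$ and $[-1,0]^2$. The word $z$ defines a closed lattice path $P$. We claim that
$$\sigma(P)=\ell-2R(z).$$
This is an instance of Nie's cancellation formula [11], and we include a proof.

For the upper bound, contract each unpaired loop at cost $1$. The paired loops then cancel at no cost.

For the lower bound, take a filling $u$ and generic points $q_a,q_b$ in the two squares. As in Lemma 5, $z$ equals in the free group a product of $E_u(q_a)+E_u(q_b)$ conjugates of letters. That product has a pairing with only $E_u(q_a)+E_u(q_b)$ unpaired letters. Inserting or deleting adjacent inverse letters does not increase the least number of unpaired letters: on deletion, pair their partners if both have one. Hence $E_u(q_a)+E_u(q_b)\ge\ell-2R(z)$. Integrating proves the claim.

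It remains to make $P$ normal. Insert edges of length zero so that its $N=O(\ell)$ edges alternate between horizontal and vertical. Shift the supporting line of the $j$th edge by $j\lambda$, where $\lambda=c_0/N^2$ for a small rational constant $c_0>0$. Take intersections of consecutive lines as the new vertices.

All supporting lines are now distinct, so the resulting polygon $P'$ is normal. Its coordinates have $O(\log N)$ bits. The straight-line homotopy from $P$ to $P'$ has area $O(N^2\lambda)<1/2$. Rounding $\sigma(P')$ therefore gives $\ell-2R(z)$, and Chang's theorem completes the proof. ∎
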